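\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ul}{\underline}

\title{The six $4$-critical $(P_7,C_5)$-free graphs without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goedgebeur and Schaudt showed by exhaustive generation that the classes of $(P_7,C_5)$-free, $(P_7,C_4)$-free and $(P_8,C_4)$-free graphs each contain finitely many $4$-critical graphs, namely $6$, $17$ and $94$.
We prove all three finiteness statements by hand.
For $(P_7,C_5)$-free graphs we also obtain the exact list, using neither a computer nor the Strong Perfect Graph Theorem.
The key step is to find a stable set that meets every triangle.
We do not recover the numbers $17$ and $94$.
\end{abstract}

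\section{Introduction}

A graph is \emph{$k$-chromatic} if $k$ colors are necessary and sufficient to color its vertices properly.
It is \emph{$\mathcal H$-free} if none of its induced subgraphs belongs to $\mathcal H$.
A $k$-chromatic $\mathcal H$-free graph is \emph{$k$-critical $\mathcal H$-free} if all its $\mathcal H$-free proper subgraphs are $(k-1)$-colorable.
Such a graph is in particular \emph{$k$-vertex-critical}: deleting any vertex lowers the chromatic number.

When a class has finitely many $4$-critical graphs, non-$3$-colorability in that class has certificates of bounded size.
Finite lists are known for $P_5$-free graphs~\cite{BHS}, $(P_6,C_4)$-free graphs~\cite{HH} and $P_6$-free graphs~\cite{CGSZ}, whereas there are infinitely many $4$-critical $P_7$-free graphs~\cite{CGSZ}.
Forbidding a short cycle as well can restore finiteness.

\begin{theorem}[Goedgebeur and Schaudt~\cite{GS}]\label{thm:GS}
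The number of $4$-critical $\mathcal H$-free graphs is
\begin{enumerate}[(a)]
\item $17$ for $\mathcal H=\{P_7,C_4\}$,
\item $94$ for $\mathcal H=\{P_8,C_4\}$, and
\item $6$ for $\mathcal H=\{P_7,C_5\}$.
\end{enumerate}
\end{theorem}

The original proof is a computer search whose starting graphs come from the Strong Perfect Graph Theorem. Part~(c) needs a specially modified version of that search.
Kami\'nski and Pstrucha~\cite{KP} later proved by well-quasi-ordering a general result that gives finiteness in (a) and (b). It does not apply to (c), where large bicliques are allowed.
Chudnovsky and Stacho~\cite{CS} found the critical graphs in three subclasses of $P_8$-free graphs.
For $(P_7,C_3)$-free graphs finiteness is known~\cite{B+}, and the critical graphs with an induced $C_7$ were determined with computer assistance~\cite{Z+}.
We know of no earlier computer-free proof of (c), or of the finiteness it implies.

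In this paper we give the following.
\begin{itemize}
\item A complete proof of Theorem~\ref{thm:GS}(c). Every step can be checked by hand.
\item A half-page proof of finiteness in (a) and (b), in which a counting argument replaces well-quasi-ordering.
\end{itemize}
This falls short of the full Theorem~\ref{thm:GS}: the exact counts in (a) and (b) still rest on the computation in~\cite{GS}.

Several ingredients are borrowed, although we include their proofs.
Lemma~\ref{lem:rank} is Gasparian's rank argument~\cite{Gas}, and its conclusions go back to Padberg~\cite{Pad} and Bland, Huang and Trotter~\cite{BHT}.
Studying such graphs through two-colored subgraphs follows Tucker~\cite{Tuc}.
The structure in Lemma~\ref{lem:blowup} is familiar from work on $(P_7,C_3)$-free graphs~\cite{B+}.
The first half of the proof of Theorem~\ref{thm:finite} is the Ramsey argument of Galvin, Rival and Sands~\cite{GRS}, and the second half is a standard argument for graphs of bounded tree-depth.

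Section~\ref{sec:method} shows that six graphs obstruct $3$-colorability of $(P_7,C_5)$-free graphs.
Section~\ref{sec:results} derives the results above.

\section{A structural method to find all $4$-critical $(P_7,C_5)$-free graphs}\label{sec:method}

Subsets of $\mathbb Z_7$ are written as strings, so $601=\{6,0,1\}$.
Let $F_1=K_4$ and $F_2=\overline{C_7}$.
The other four graphs arise from a cycle $v_0v_1\dots v_6$ by adding vertices. We specify a new vertex by the indices of its neighbors on the cycle.
\begin{itemize}
\item $F_3$: add $0123456$.
\item $F_4$: add $601$ and $123456$.
\item $F_5$: add $601$, $123$ and $345$.
\item $F_6$: add $601$, $234$, $x=561$ and $y=612$, and then an edge $zz'$ with both ends adjacent to $x$ and $y$.
\end{itemize}

\begin{theorem}\label{thm:six}
Every $(P_7,C_5)$-free graph that is not $3$-colorable contains one of $F_1,\dots,F_6$ as a subgraph.
\end{theorem}

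Throughout this section $G$ is a smallest counterexample, so $G$ is $4$-vertex-critical.
We first find a stable set $S$ meeting all triangles. Then $G-S$ contains a blown-up $7$-cycle.
Coloring that cycle turns out to be a problem about implications between seven statements, and we solve this problem directly.

\subsection{Preparation}

We write $u\sim v$ for adjacency and $G|X$ for the subgraph induced by $X$.
A \emph{$7$-hole} is an induced $C_7$.
We say that a $5$-cycle or a $7$-vertex path \emph{forces} an edge if this edge is its only possible chord.
Every induced odd cycle of $G$ has length $3$ or $7$. As $G$ contains neither $F_1$ nor $F_3$, all neighborhoods in $G$ are bipartite.

\begin{lemma}\label{lem:rank}
Suppose that no stable set meets all triangles of $G$.
\begin{enumerate}[(a)]
\item Every vertex lies in exactly three triangles, and every edge in at most two.
\item Every triangle is disjoint from exactly one maximum stable set, its \emph{mate}. The classes of any $3$-coloring of $G-v$ are the mates of the three triangles through $v$.
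\end{enumerate}
\end{lemma}
\begin{proof}
Let $S_1$ be a maximum stable set, $\alpha=|S_1|$ and $m=3\alpha+1$.
For each $v\in S_1$ take the three classes of a $3$-coloring of $G-v$.
This gives stable sets $S_1,\dots,S_m$ covering each vertex $\alpha$ times, so every triangle misses exactly one of them.
Choose a triangle $K_i$ missing $S_i$.
Let $M$ and $N$ have the incidence vectors of the $S_i$ and the $K_i$ as rows.
Then $MN^T=J-I$ is nonsingular, so $|V(G)|\ge m$.
Since $G-v$ is $3$-colorable, $|V(G)|=m$.
Hence $M$ and $N$ are nonsingular, and every color class of every $G-v$ has size $\alpha$.

A triangle missing $S_i$ has the same image under $M$ as $K_i$, so it equals $K_i$.
From $MN^T\mathbf 1=3\alpha\mathbf 1=M(3\cdot\mathbf 1)$ we see that each vertex is in three triangles. The columns of $N$ are distinct, so (a) follows.
A stable set of size $\alpha$ meets $3\alpha$ triangles and so misses exactly one, say $K_i$. It has the same image under $N$ as $S_i$, so it equals $S_i$.
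Finally, a color class of $G-v$ meets every triangle avoiding $v$. This proves (b).
\end{proof}

In this situation the three edges inside $N(v)$ form the \emph{link} of $v$.
If $A,B,D$ are the classes of $G-v$, then by (b) the link has one edge between each two of them.

\begin{lemma}\label{lem:kempe}
In the situation of Lemma~\ref{lem:rank}, let $pq$ be the edge of the link of $v$ with $p\in A$ and $q\in B$. Let $z\in A\setminus\{p\}$ be adjacent to $v$.
Then the component $L$ of $G|(A\cup B)-\{p,q\}$ containing $z$ has a neighbor of $p$ and no neighbor of $q$.
\end{lemma}
\begin{proof}
The mate $D$ of $vpq$ is also a class of $G-p$, so $G-D-p$ is bipartite.
A path from $z$ to $q$ through $L$ would have odd length and form an odd cycle with $v$. So $L$ has no neighbor of $q$.
The coloring of $G-v$ is unique up to renaming colors, so $G|(A\cup B)$ is connected. Hence $L$ has a neighbor of $p$.
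\end{proof}

The \emph{trace} of a vertex on a $7$-hole $v_0\dots v_6$ not containing it is the set of indices of its neighbors.
A \emph{run} of a subset of $\mathbb Z_7$ is a maximal interval in it, and a \emph{gap} is a run of its complement.
A trace with a gap of size $2$ yields a $C_5$, and a nonempty trace with a gap of size at least $5$ yields a $P_7$.
So a nonempty trace is \emph{admissible}: all its gaps have size $1$, $3$ or $4$.
Up to rotation and reflection, the admissible sets have the following \emph{shapes}:
\begin{equation}\label{eq:shapes}
61,\quad 6\ul{0}1,\quad \ul{0}13,\quad \ul{0123};\qquad
01\ul{35},\quad 0\ul{12}3\ul{5},\quad 0\ul{1}245,\quad 0\ul{1234}5,\quad \ul{0123456}.
\end{equation}
An index is underlined if deleting it leaves an admissible set.
The last five shapes, whose gaps all have size $1$, are called \emph{dense}.

\begin{lemma}\label{lem:blowup}
Let $H$ be a triangle-free induced subgraph of $G$ with a $7$-hole $C=v_0\dots v_6$.
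The component of $H$ containing $C$ is a \emph{blow-up} of $C$: it consists of stable sets $U_i\ni v_i$, with all edges between $U_i$ and $U_{i+1}$ and no others.
A vertex of $G$ without neighbors on $C$ has none in this component.
\end{lemma}
\begin{proof}
In $H$, every nonempty trace on a $7$-hole has shape $61$.
Let $U_i$ consist of the vertices of $H$ whose neighbors on $C$ are $v_{i-1}$ and $v_{i+1}$.
Replacing $v_i$ by $u\in U_i$ gives another $7$-hole.
The traces on it show that the neighbors of $u$ in $\bigcup_j U_j$ are exactly $U_{i-1}\cup U_{i+1}$.
They also show that no vertex without neighbors on $C$ is adjacent to $u$, as its trace would be a singleton.
\end{proof}

\subsection{A stable set meeting all triangles}

\begin{lemma}\label{lem:stable}
Some stable set meets all triangles of $G$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem:rank}(a) and the absence of $K_4$, every link is $3K_2$, $P_3+K_2$ or $P_4$.

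Let $A,B,D$ be the classes of $G-v$. Suppose that an edge $rs$, with $r\in A$ and $s\in B$, is a component of the link of $v$.
Let $u\in A$ and $w\in B$ lie on the other two edges of the link.
By Lemma~\ref{lem:kempe}, there are paths of positive even length from $u$ to $r$ and from $s$ to $w$ that together induce a path. As $G$ is $P_7$-free, this path is
\begin{equation}\label{eq:path}
u\,x\,r\,s\,x'\,w,\qquad x\in B,\quad x'\in A.
\end{equation}
Neither $x$ nor $x'$ is adjacent to $v$, since $rs$ is a component of the link.

\begin{claim}
No link is $P_3+K_2$.
\end{claim}
Let the link of $v$ consist of $rs$ and the path $uqw$, where $q\in D$.
The mates $B$ of $vqu$ and $A$ of $vqw$ are also classes of $G-q$.
By Lemma~\ref{lem:kempe} applied to $q$, the path~\eqref{eq:path} contains an edge of the link of $q$.
Since $q\not\sim r,s$, we may assume that $q\sim x$. Then $q\not\sim x'$, because $q$ is in only three triangles.
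Lemma~\ref{lem:kempe}, applied to $v$, the edge $wq$ and the neighbor $s$, shows that
\begin{equation}\label{eq:xs}
\text{no vertex of $D$ is adjacent to both $x$ and $s$.}
\end{equation}
Note also that a vertex of $D\setminus\{q\}$ adjacent to one of $u,w,r,s$ is not adjacent to $v$.

Let $t\in D$ be a neighbor of $x'$. We show that $t\not\sim x,r,u$.
\begin{itemize}
\item If $t\sim x$, the cycles $txqwx'$, $txuvw$ and $tuvsx'$ force in turn $tw$, $tu$ and $ts$, contrary to~\eqref{eq:xs}.
\item If $t\sim r$, the cycle $trvwx'$ forces $tw$, and then $twqxr$ is a $C_5$.
\item If $t\sim u$, the cycle $tuvsx'$ forces $ts$, and then $tuxrs$ is a $C_5$.
\end{itemize}
Each triangle through $x'$ meets $D$, so by Lemma~\ref{lem:rank}(a) there are at least two such vertices $t$. At most one of them is adjacent to both $s$ and $w$.

The vertex $r$ lies in a triangle avoiding $v$, so it has a neighbor in $D$. Let $y$ be any such neighbor.
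By the above, $y\not\sim x'$.
Also $y\not\sim w$, for otherwise $ywx'sr$ and $ywqxr$ force $ys$ and $yx$, contrary to~\eqref{eq:xs}.
Suppose that $y\not\sim s$. The path $yrsx'wqu$ forces $yu$. For every $t$, the paths $tx'wquyr$ and $twquyrs$ then force $tw$ and $ts$, a contradiction.
So $y\sim s$. As $rs$ is in at most two triangles, $r$ has exactly one neighbor in $D$.

By~\eqref{eq:xs} we have $y\not\sim x$, so the path $tx'wqxry$ forces $tw$ for every $t$.
Hence the link of $w$ is also $P_3+K_2$. It consists of the edge $vq$ and a path with middle vertex $x'$.
Apply what we have proved to $w$ in place of $v$. The role of $D$ is played by the mate $A$ of $wvq$, and the role of $q$ by $x'$.
As $v$ has two neighbors $u,r$ in $A$, the role of $r$ is played by $q$.
The vertex $h$ in the role of $x$ is therefore a common neighbor of $q$ and $x'$, other than $w$.
Then $h\in B$, and $qhx'sv$ is a $C_5$. This proves the claim.

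\begin{claim}
Some edge lies in two triangles.
\end{claim}
Otherwise the link of $v$ consists of disjoint edges $a_1b_1$, $b_2d_2$, $d_3a_3$, where the letters indicate the classes.
Here~\eqref{eq:path} reads $a_3xa_1b_1x'b_2$.
Since $a_3d_3$ is in only one triangle, $d_3\not\sim x$. So prefixing $d_3$ to the path forces $d_3x'$.
Thus $x'\in A$ is adjacent to $b_1,b_2,d_3$. Symmetrically, some $y\in D$ is adjacent to $b_1,b_2,a_3$.
An edge $x'y$ would lie in two triangles, so $x'd_3a_3yb_1$ is a $C_5$. This proves the claim.

\medskip
Both ends of an edge in two triangles now have link $P_4$.
So these edges form disjoint cycles, on which any three consecutive vertices form a triangle.
Let $v_0\dots v_{m-1}$ be such a cycle. Clearly $m\neq4$.

Suppose that $m=3$. Let $pv_1v_2p'$ be the link of $v_0$, with $p,p'\in A$ and $v_1\in B$. Let $z\in A$ be the second common neighbor of $v_1$ and $v_2$.
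By Lemma~\ref{lem:kempe}, $zv_1p$ extends inside $A\cup B$ to an induced path ending at $p'$. This path must have the form $zv_1pyp'$.
The cycle $v_2v_1pyp'$ forces $v_2y$, which puts $v_2$ in a fourth triangle.

So $m\ge5$. The coloring of $G-v_0$ has period three along $v_1,\dots,v_{m-1}$.
The link edges $v_{m-1}v_1$ and $v_1v_2$ receive different pairs of colors, so $m\equiv1\pmod 3$.
By rotational symmetry, $v_i\not\sim v_{i+j}$ for $j=3,6,\dots,m-4$, and hence also for $j=4,7,\dots,m-3$.
If $m=7$ we have found $F_2$.
Otherwise $v_i\not\sim v_{i+8}$ for all $i$, or $v_iv_{i+2}\dots v_{i+8}$ would be a $C_5$. In particular $m\ne10$.
If $m=13$, then $v_0v_1v_3v_4v_6v_7v_9$ is an induced $P_7$. If $m\ge16$, then $v_0v_2\dots v_{12}$ is one.
\end{proof}

\subsection{The neighbors of the blow-up}

Fix a stable set $S$ meeting all triangles.
The graph $G-S$ is not bipartite, so it has a $7$-hole $C$.
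Let $U=U_0\cup\dots\cup U_6$ be the blow-up of $C$ in $G-S$.
Choosing one vertex from each $U_i$ gives a $7$-hole, called a \emph{transversal}.
Let $R\subseteq S$ be the set of vertices outside $U$ with a neighbor in $U$, and let $Z=V(G)\setminus(U\cup R)$.
In paths and cycles, $u_i$ denotes a vertex of $U_i$, chosen adjacent to the vertices listed next to it.

For $s\in R$, let $X(s)$ be the set of indices $i$ such that $s$ has a neighbor in $U_i$. This is the trace of $s$ on some transversal.
We call $s$ \emph{complete} to a set if it is adjacent to all its vertices, and \emph{mixed} on it if it is adjacent to some but not all.
Varying the transversal gives the following facts, which we use without further mention.
\begin{itemize}
\item If $s$ is mixed on $U_j$, then $j$ is underlined in $X(s)$, as shown in~\eqref{eq:shapes}.
\item No vertex is mixed on two consecutive classes. If $X(s)=0123$, then $s$ is not mixed on both $U_0$ and $U_3$.
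\end{itemize}
A vertex $s$ with trace $61$ or $601$ has no neighbor $z\in Z$, as $zsu_1u_2u_3u_4u_5$ would be a $P_7$.
Hence no $X(s)$ has shape $61$: if $X(s)=61$, then $N(s)\subseteq N(u_0)$, and a coloring of $G-s$ would extend to $G$.

Since $R$ is stable and $G$ is $C_5$-free, we have the following rule.
\begin{quote}
\textbf{Rule at $\{i,i+1\}$.} Let $s,s'\in R$. Suppose an edge between $U_i$ and $U_{i+1}$ has one end adjacent to $s$ but not $s'$, and the other adjacent to $s'$ but not $s$.
Then $s$ and $s'$ have no common neighbor in $U_{i+3}\cup U_{i+4}\cup U_{i+5}$.
\end{quote}

\begin{lemma}\label{lem:far}
The set $Z$ is empty.
\end{lemma}
\begin{proof}
Let $K$ be a component of $G|Z$, and let $N(K)\subseteq R$ be its set of neighbors.
A vertex $x\in N(K)$ with trace $013$ or $0123$ is complete to $K$. Otherwise $z'zxu_3u_4u_5u_6$ is a $P_7$ for some edge $zz'$ of $K$.
Two vertices \emph{share an edge} if both are adjacent to both ends of some edge of $G|U$. Such vertices receive the same color whenever all four are $3$-colored.

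\begin{claim}\label{clm:share}
Let $x,y\in N(K)$ have traces $X,Y$ on a transversal. If they share no edge of it, then $\{X,Y\}$ is a rotation of $\{561,612\}$.
\end{claim}
Call $\{i,i+1\}$ \emph{split} if one of its elements is in $X\setminus Y$ and the other in $Y\setminus X$.
Suppose first that $X$ and $Y$ are dense.
If $01$ is split, the rule gives $3,4,5\notin X\cap Y$. Then $34$ and $45$ are split, so $X\cap Y=\emptyset$ by the rule. But then the complements of $X$ and $Y$ properly $2$-color a $7$-cycle.
So no pair is split. The union of the two complements is therefore stable, and $X\cap Y$ contains an edge, a contradiction.

Hence $x$ or $y$ is complete to $K$, and they have a common neighbor in $K$. A split pair would now give a $C_5$.
Suppose that $X=013$. Then $4\in Y$ implies $3\in Y$, $6\in Y$ implies $0\in Y$, and $2\in Y$ implies $1,3\in Y$.
If $0\in Y$, we get in turn $1,2,3,4\notin Y$, which is impossible for a vertex of $N(K)$.
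So $6,0\notin Y$, and $Y$ is $134$ or $1234$. The first is the asserted outcome, and the second gives the $P_7$ $u_2yu_4u_5u_6u_0x$.
In the remaining case $X=0123$, and $Y$ is $3456$, $4560$, or a dense set meeting $X$ in $02$ or $13$. Then $34$ or $60$ is split. This proves the claim.

\medskip
Let $\phi$ be a $3$-coloring of $G-K$, and suppose that it is constant on $N(K)$.
If some vertex of $N(K)$ is complete to $K$, then $K$ is bipartite and $\phi$ extends to $G$.
Otherwise any two vertices of $N(K)$ share an edge of $C$.
Take $v\in V(C)$ with the same color as $N(K)$. The shared edges avoid $v$, so a $3$-coloring of $G-v$ is also constant on $N(K)$. After renaming its colors, we use it to extend $\phi$ to $K$, a contradiction.

So $\phi(x)\ne\phi(y)$ for some $x,y\in N(K)$, and Claim~\ref{clm:share} applies to them on every transversal.
Changing one vertex of a transversal changes a trace by at most one index, and these traces always have size three. We may thus assume that they are always $561$ and $612$.
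In particular $x$ and $y$ are complete to $K$, and $K$ is bipartite.

No vertex of $R$ shares an edge with both $x$ and $y$.
By Claim~\ref{clm:share}, every $r\in N(K)$ therefore has $X(r)\in\{561,612\}$.
So $N(K)$ receives only two colors. As $\phi$ does not extend, $K$ has an edge $zz'$.

Now let $r\in R\setminus N(K)$. The $7$-hole $zyu_2u_3u_4u_5x$ shows that $X(r)\cap2345$ is empty or admissible. If it is empty, then $X(r)=601$.
Otherwise we apply the rule to $r$ and $x$ at $12$:
\[
\text{if $2\in X(r)$ and $1\notin X(r)$, then $5,6\notin X(r)$.}
\]
Together with its reflection, this shows that $2,5\in X(r)$ implies $1,6\in X(r)$. Then $r$ would share edges with both $x$ and $y$.
So, up to reflection, $X(r)\cap2345$ is $24$ or $234$.
The rule for $r$ and $x$ at $45$ gives $1\notin X(r)$. Hence $6\notin X(r)$, and $X(r)=234$.

Thus only $561$, $612$, $601$, $234$ and $345$ occur as sets $X(r)$.
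If $601$ does not occur, then $R\cup U_0$ is stable. If neither $234$ nor $345$ occurs, then $R\cup U_3$ is stable.
Deleting this stable set leaves a bipartite graph, since we have shown that every component of $G|Z$ is bipartite.
So $601$ and, by symmetry, $234$ occur. Together with $x,y,z,z'$ and a transversal they form $F_6$.
\end{proof}

\subsection{The coloring}

Now $V(G)=U\cup R$ with $R$ stable.
It suffices to find a $3$-coloring $c$ of the cycle $\mathbb Z_7$ under which every $X(s)$ misses a color: then each $U_i$ receives $c(i)$, and each $s$ receives a missing color.

Let $E$ be the set of all $i$ such that some $X(s)$ contains $i-1,i,i+1$.
For $\varepsilon=\pm1$, draw an \emph{arc} $i\to i+\varepsilon$ if some $X(s)$ contains $i-\varepsilon,i,i+2\varepsilon$ but not $i+\varepsilon$.
In both cases we call $s$ a \emph{witness}.
A subset of $\mathbb Z_7$ is \emph{closed} if no arc leaves it.
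It is \emph{good} if it is a rotation of $02$, $0123$ or $0134$. The last two are the unions of two disjoint edges of the cycle.

\begin{lemma}\label{lem:good}
No good closed set contains $E$.
\end{lemma}
\begin{proof}
For a coloring $c$, let $F(c)=\{i:c(i-1)=c(i+1)\}$.
The colorings with classes $025|14|36$, $0|135|246$ and $025|13|46$ have $F(c)=61$, $2345$ and $1256$. So every good set has the form $F(c)$.

Suppose that $F(c)$ is closed and contains $E$, and let $s\in R$.
A longest run of $X(s)$ has at least two elements. Its interior lies in $E$, so it receives exactly two colors.
By~\eqref{eq:shapes}, any other element of $X(s)$ equals $i+2\varepsilon$, where $i$ is an end of this run and $s$ witnesses $i\to i+\varepsilon$.
If that element had the third color, then $i\in F(c)$ and $i+\varepsilon\notin F(c)$, which is impossible.
So every $X(s)$ misses a color, and $G$ is $3$-colorable.
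\end{proof}

The next four lemmas show that a good closed set containing $E$ does exist.

\begin{lemma}\label{lem:closed}
The set $E$ is closed.
\end{lemma}
\begin{proof}
Suppose that $s'$ witnesses $1\in E$, that $s$ witnesses $1\to2$, and that $2\notin E$. Then $3\notin X(s')$.
By the rule at $23$, the vertices $s$ and $s'$ have no common neighbor in $U_6\cup U_0$. So both are mixed on $U_0$.
By~\eqref{eq:shapes} we have $6\in X(s')$, and $s'$ is complete to $U_6\cup U_1$.
Hence $6\notin X(s)$, and~\eqref{eq:shapes} gives $X(s)=013$.
The rule at $34$ gives $4\notin X(s')$, so $X(s')=6012$.

Let $u'\in U_0$ and $w\in U_2$ be neighbors of $s'$, and take a $3$-coloring of $G-s$.
The edge $s'u'$ gives all of $U_6\cup U_1$ the same color. Delete this color class from $G$, and call the remaining graph $H$.
It contains $s$, $s'$, $u'$ and $w$.
The graph $H-s$ is bipartite but $H$ is not. Moreover, the neighbors of $s$ in $H$ lie in the stable set $U_0\cup U_3$.
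By Lemma~\ref{lem:blowup}, the component of $H$ containing $s$ is a blow-up of a $7$-hole, in which $s$ forms a class by itself.
All neighbors of $U_0$ in $H$ belong to $R$.

Suppose that $H$ contains some $u_3\in U_3$.
The induced path $su_3ws'u'$ extends in this blow-up to a $7$-hole $su_3ws'u'pu$. As $u\not\sim w$, we have $u\in U_0$ and $p\in R$.
The path $u_4u_3supu's'$ forces $pu_4$, and then $pusu_3u_4$ is a $C_5$.

So $H$ avoids $U_3$, and it has a $7$-hole $supghp'u''$ with $u,u''\in U_0$ and $p,p'\in R$.
The edge $gh$ lies in $U\setminus(U_6\cup U_1\cup U_3)$, so we may assume that $g\in U_4$ and $h\in U_5$.
Fix any $u_1,u_3,u_6$. The cycles
\[
pghu_6u,\qquad pusu_3g,\qquad pu_3ws'u_6,\qquad pu_6u''u_1w
\]
force in turn $pu_6$, $pu_3$, $pw$ and $pu_1$. Thus $p$ witnesses $2\in E$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:large}
No $X(s)$ has one of the last three shapes in~\eqref{eq:shapes}.
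\end{lemma}
\begin{proof}
If $X(s)=\mathbb Z_7$, we have $F_3$.
Suppose that $X(s)=123456$. As $s$ is complete to $U_1\cup U_6$, a witness of $0\in E$ would give $F_4$.
So $0\notin E$, and the arcs $1\to0$ and $6\to0$ show that $E=2345$. This contradicts Lemmas~\ref{lem:good} and~\ref{lem:closed}.

Finally, suppose that $X(s)=60134$. Then $0\in E$, and $s$ is complete to $U_6\cup U_1\cup U_3$.
Witnesses of $2\in E$ and $5\in E$ would be distinct, by the previous paragraph, and would give $F_5$ together with $s$.
So we may assume that $5\notin E$. The arcs $4\to5$ and $6\to5$ give $E\subseteq0123$.
By Lemma~\ref{lem:good} an arc leaves $0123$. Since $E$ is closed, this arc is $3\to4$. Let $y$ witness it.
The rule for $s$ and $y$ at $56$ gives $6\in X(y)$, and the rule at $45$ gives $1\notin X(y)$.
By admissibility $0\in X(y)$. Hence $6\in E$, a contradiction.
\end{proof}

From now on, up to rotation and reflection, the possible sets $X(s)$ of witnesses are
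\[
601,\ 6012,\ 5601,\ 60124,\ 35601\quad\text{for }0\in E,\qquad\qquad
013,\ 0135,\ 56013\quad\text{for }1\to2.
\]

\begin{lemma}\label{lem:progression}
The set $E$ contains no rotation of $024$.
\end{lemma}
\begin{proof}
Let $s_0,s_2,s_4$ witness $0,2,4\in E$. They are distinct by Lemma~\ref{lem:large}.
If $s_0,s_2$ have a common neighbor in $U_1$, and $s_2,s_4$ have one in $U_3$, we obtain $F_5$.
So assume that $s_0,s_2$ have none in $U_1$, and let $u,u'\in U_1$ be their respective neighbors.
Both are mixed on $U_1$, so
\[
X(s_0)\in\{5601,6012,60124\},\qquad X(s_2)\in\{1234,0123,01235\}.
\]

Suppose that $X(s_0)=60124$. If $0\in X(s_2)$, a common neighbor in $U_0$ violates the rule at $34$. Otherwise a common neighbor in $U_4$ violates the rule for the edge $u_0u'$.
By the reflection $i\mapsto2-i$, also $X(s_2)\ne01235$.
If $X(s_0)=6012$, then $u's_2u_3u_4u_5u_6s_0$ or $us_0u_6u_5u_4s_2u'$ is a $P_7$, according as $X(s_2)$ is $0123$ or $1234$.
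Reflecting again, we conclude that $X(s_0)=5601$ and $X(s_2)=1234$.

This argument did not involve $s_4$. Applied to $s_2$ and $s_4$, it shows that they have a common neighbor $u_3$, since $X(s_2)\neq0123$.
The path $us_0u_5s_4u_3s_2u'$ is not induced, so $s_4$ is adjacent to $u$ or $u'$. Hence $X(s_4)=34561$.
If $s_4\sim u$, then $s_4$ and $s_2$ violate the rule for the edge $uu_2$, having a common neighbor in $U_4$.
If $s_4\sim u'$, then $s_4$ and $s_0$ violate it for the edge $u_0u'$, having the common neighbor $u_5$.
\end{proof}

\begin{lemma}\label{lem:arcs}
The following assertions hold, as do their rotations and reflections.
\begin{enumerate}[(a)]
\item The arcs $1\to2$ and $2\to3$ are not both present.
\item If $0\in E$, $3,6\notin E$ and $5\to6$, then no arc ends at $2$.
\item If $E=012$, then $3\to4$ and $6\to5$ are not both present.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Witnesses of the two arcs would have a common neighbor in $U_1$ and violate the rule at $34$.

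(b) Let $t$ witness $0\in E$, let $s$ witness $5\to6$, and let $r$ witness an arc ending at $2$.
We have $3,6\notin E$, and also $5\notin E$ because $E$ is closed. This leaves
\[
X(t)\in\{601,6012,60124\},\quad X(s)\in\{450,2450\},\quad X(r)\in\{013,134,0135,1346\}.
\]
If $X(r)=0135$, then $r$ and $s$ have a common neighbor in $U_0$, against the rule at $34$.
If $X(r)=1346$, they have one in $U_4$, against the rule at $01$.
In the other two cases $su_5u_6tu_1ru_3$ is a $P_7$.

(c) Vertices $t_0,t_1$ with $X(t_0)=601$ and $X(t_1)=012$ would give the $P_7$ $t_0u_6u_5u_4u_3u_2t_1$.
So, up to the reflection $i\mapsto2-i$, some witness $t$ of $0\in E$ or $1\in E$ has $X(t)\in\{6012,60124\}$.
Let $s$ witness $3\to4$, and let $s'$ witness $6\to5$.
By the rule at $56$, the vertices $s$ and $t$ have no common neighbor in $U_1\cup U_2$.
So both are mixed on $U_2$, and it follows that $X(t)=6012$ and $X(s)=235$.
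Let $u,u'\in U_2$ be neighbors of $s$ and $t$, respectively.
The rule for $s$ and $s'$ at $56$ gives $s'\not\sim u$, and so $X(s')\in\{460,2460\}$.
Now the path $s'u_0u_1u'u_3su_5$ forces $s'u'$, and then $usu_5u_4s'u't$ is a $P_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We find a good closed set containing $E$, contrary to Lemma~\ref{lem:good}.
Recall that no arc leaves $E$. The letters (a), (b), (c) refer to Lemma~\ref{lem:arcs}.
By Lemma~\ref{lem:progression}, the following cases are exhaustive up to symmetry.
\begin{itemize}
\item If $E$ is $02$, $0123$ or $0134$, take $E$ itself.
\item If $E$ is $03$ or $013$, take $0123$.
\item If $E=012$, then $0123$ or $6012$ is closed, by (c).
\item If $E=014$, then $0134$ is closed unless $3\to2$, and $0145$ is closed unless $5\to6$. By (b), one of them is closed.
\item Let $E=01$. If $0123$ is not closed, then $3\to4$, so $4\not\to5$ by (a). Then $0134$ is closed unless $3\to2$. By the reflection $i\mapsto1-i$ we may also assume $5\to6$, contrary to (b).
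\end{itemize}
It remains to treat $E\subseteq\{0\}$.
We may assume that no arc starts at $0$. This is clear if $E=\{0\}$. If $E=\emptyset$ and an arc started at every index, then by (a) the arcs would pair up the seven indices, which is impossible.

The set $02$ is closed unless $2\to3$ or $2\to1$. If $2\to3$, then $0123$ is closed by (a).
So we may assume $2\to1$, and symmetrically $5\to6$.
By (a) we have $3\not\to2$ and $4\not\to5$, so $0134$ is closed unless $1\to2$.
We may thus assume $1\to2$, and symmetrically $6\to5$.
Now $E=\emptyset$ by (b), and $1256$ is closed by (a).
\end{proof}

\section{Results}\label{sec:results}

\subsection{4-critical $(P_7,C_5)$-free graphs}

\begin{theorem}
The $4$-critical $(P_7,C_5)$-free graphs are exactly $F_1,\dots,F_6$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:six}, it suffices to check that the six graphs are not $3$-colorable, that they are $(P_7,C_5)$-free, and that none contains another.

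\emph{Colorings.} The first three graphs are clearly not $3$-colorable.
In a $3$-coloring $c$, the two tips of a diamond receive the same color.
In $F_4$ this gives $c(v_6)=c(v_1)$, although the path $v_1\dots v_6$ must be $2$-colored.
In $F_5$ it gives $c(v_6)=c(v_1)=c(v_3)=c(v_5)$.
In $F_6$ it gives $c(v_6)=c(v_1)$, $c(v_2)=c(v_4)$ and $c(x)=c(y)$. Both $v_5$ and $v_2$ then avoid the colors of $v_1$ and $x$, so $c(v_5)=c(v_2)=c(v_4)$.
Each conclusion is impossible.

\emph{Induced subgraphs.} The graphs $F_1$ and $F_2$ are plainly $(P_7,C_5)$-free.
Neither $P_7$ nor $C_5$ has two vertices with the same closed neighborhood, so we may delete one vertex from every such pair.
This turns $F_3$, $F_4$ and $F_5$ into a $7$-hole plus at most one vertex, which has at most one non-neighbor. Such a graph is $(P_7,C_5)$-free.

From $F_6$ there remain the cycle and $x,y,z$.
An induced $P_7$ or $C_5$ omits a vertex of the $4$-cycle $xv_6yv_1$.
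Using the reflection and the automorphism $(v_0\,z)(v_6\,x)(v_1\,y)$, we may assume that it omits $y$.
Without $y$, the induced cycles through $x$ have lengths $3$, $4$ and $6$, and the induced paths starting at $z$ have at most six vertices.
Without $y$ and $z$, deleting any one further vertex leaves a cycle. So there is no induced $P_7$ or $C_5$.

\emph{Containment.} The orders $4,7,8,9,10,13$ increase, and only $F_1$ contains $K_4$.
The graph $F_2$ has seven vertices of degree four, while each later graph has at most five vertices of degree at least four.
The maximum degrees of $F_3,\dots,F_6$ are $7,6,4,5$, which leaves only the possibility $F_5\subseteq F_6$.
But $F_5$ has two intersecting diamonds, and the three diamonds of $F_6$ are disjoint.
\end{proof}

\subsection{4-critical $(P_t,C_4)$-free graphs}

\begin{theorem}[cf.~Kami\'nski and Pstrucha~\cite{KP}]\label{thm:finite}
For all $k,s,t$, only finitely many $k$-vertex-critical $P_t$-free graphs have no subgraph $K_{s,s}$.
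\end{theorem}
\begin{proof}
Let $G$ be such a graph. We first bound the number of vertices of a path $x_1\dots x_n$ in $G$.
For $a<b$, let $Q_{ab}$ be a shortest path from $x_a$ to $x_b$ in $G|\{x_a,\dots,x_b\}$. It has fewer than $t$ vertices.
Label a quadruple $a<b<c<d$ with a pair $(p,q)$ such that the $p$th vertex of $Q_{ab}$ is adjacent to the $q$th vertex of $Q_{cd}$. If there is no such pair, label it $0$.
By Ramsey's theorem there is $N=N(s,t)$ such that, if $n\ge N$, all quadruples among some indices $i_1<\dots<i_m$ have the same label, where $m=\max(4s,t+1)$.

If the label is $(p,q)$, consider the $2s$ disjoint paths $Q_{i_1i_2},Q_{i_3i_4},\dots,Q_{i_{4s-1}i_{4s}}$. The $p$th vertices of the first $s$ and the $q$th vertices of the last $s$ span a $K_{s,s}$.
If the label is $0$, then among $Q_{i_1i_2},Q_{i_2i_3},\dots,Q_{i_ti_{t+1}}$ only consecutive paths meet or are joined by an edge. A shortest path from $x_{i_1}$ to $x_{i_{t+1}}$ in the graph they induce then has at least $t$ vertices.
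Both outcomes are impossible, so $n<N$.

Take a depth-first search tree of the connected graph $G$. Its height is less than $N$.
Let $v$ be a vertex, $P$ the tree path from the root to $v$, and $T_1,\dots,T_r$ the subtrees rooted at the children of $v$.
All edges leaving $T_i$ end on $P$.
Choose a $(k-1)$-coloring $c_i$ of $G-V(T_i)$ for each $i$.
If $c_i$ and $c_j$ agreed on $P$ for some $i\ne j$, then $c_j$ on $T_i$ and $c_i$ elsewhere would color $G$.
Hence $r\le(k-1)^N$. The tree has bounded height and bounded degree, so $G$ has bounded order.
\end{proof}

If a $C_4$-free graph has a subgraph $K_{3,3}$, then one side of it is a clique, and so the graph contains $K_4$.
Hence no $4$-vertex-critical $C_4$-free graph has a subgraph $K_{3,3}$.
By Theorem~\ref{thm:finite}, there are finitely many $4$-critical $(P_t,C_4)$-free graphs for every $t$.
The cases $t=7$ and $t=8$ are the finiteness statements in Theorem~\ref{thm:GS}(a) and (b). The bound obtained is far too large to yield the counts $17$ and $94$.

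\subsection{4-critical planar graphs}

Planar graphs have no subgraph $K_{3,3}$ either. So Theorem~\ref{thm:finite} also gives another result of~\cite{GS}: for every $t$, the number of $4$-critical planar $P_t$-free graphs is finite.

\begin{thebibliography}{99}
\bibitem{BHT} R.~G. Bland, H.-C. Huang and L.~E. Trotter, Graphical properties related to minimal imperfection, \emph{Discrete Math.} 27 (1979), 11--22.
\bibitem{B+} F. Bonomo-Braberman, M. Chudnovsky, J. Goedgebeur, P. Maceli, O. Schaudt, M. Stein and M. Zhong, Better 3-coloring algorithms: excluding a triangle and a seven vertex path, \emph{Theoret. Comput. Sci.} 850 (2021), 98--115.
\bibitem{BHS} D. Bruce, C.~T. Ho\`ang and J. Sawada, A certifying algorithm for 3-colorability of $P_5$-free graphs, \emph{ISAAC 2009}, 594--604.
\bibitem{CGSZ} M. Chudnovsky, J. Goedgebeur, O. Schaudt and M. Zhong, Obstructions for three-coloring graphs without induced paths on six vertices, \emph{J. Combin. Theory Ser. B} 140 (2020), 45--83.
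\bibitem{CS} M. Chudnovsky and J. Stacho, 3-colorable subclasses of $P_8$-free graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 1111--1138.
\bibitem{GRS} F. Galvin, I. Rival and B. Sands, A Ramsey-type theorem for traceable graphs, \emph{J. Combin. Theory Ser. B} 33 (1982), 7--16.
\bibitem{Gas} G.~S. Gasparian, Minimal imperfect graphs: a simple approach, \emph{Combinatorica} 16 (1996), 209--212.
\bibitem{GS} J. Goedgebeur and O. Schaudt, Exhaustive generation of $k$-critical $\mathcal H$-free graphs, arXiv:1506.03647; \emph{J. Graph Theory} 87 (2018), 188--207.
\bibitem{HH} P. Hell and S. Huang, Complexity of coloring graphs without paths and cycles, \emph{Discrete Appl. Math.} 216 (2017), 211--232.
\bibitem{KP} M. Kami\'nski and A. Pstrucha, Certifying coloring algorithms for graphs without long induced paths, \emph{Discrete Appl. Math.} 261 (2019), 258--267.
\bibitem{Pad} M.~W. Padberg, Perfect zero-one matrices, \emph{Math. Programming} 6 (1974), 180--196.
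\bibitem{Tuc} A. Tucker, Critical perfect graphs and perfect 3-chromatic graphs, \emph{J. Combin. Theory Ser. B} 23 (1977), 143--149.
\bibitem{Z+} Y. Zhou, J. Jooken, B. Shan, J. Goedgebeur and S. Huang, Three-coloring triangle-free graphs without long forbidden paths, arXiv:2512.12349.
\end{thebibliography}

\end{document}
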